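\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Minimal spectral varieties and the parallelogram law]{Minimality of Agler--McCarthy spectral varieties via the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

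\begin{document}

\begin{abstract}
Clou\^atre and Kumar gave conditions under which no proper closed subset of the closure of a distinguished variety is a spectral set for a given pair of commuting contractions. We give a short proof of their theorem. An explicit perturbation and the parallelogram law replace Hardy space duality and representation theory, and Taylor polynomials replace rational convexity. We also give brief proofs of their two theorems on the annihilating ideal of the pair.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a commuting tuple of bounded operators on a Hilbert space $H$, with Taylor spectrum $\sigma(T)$. For $X\subset\bC^k$, write $\|f\|_X=\sup_X|f|$. Let $\O(X)$ be the algebra of functions holomorphic near $X$, and let $\R(X)$ consist of the quotients $p/q$ of polynomials in which $q$ has no zero on $X$. A compact set $X\supset\sigma(T)$ is a \emph{spectral set} for $T$ if $\|r(T)\|\le\|r\|_X$ for all $r\in\R(X)$. As usual, $\bD$ is the open unit disc and $\bT$ is its boundary.

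Consider a non-empty set
\[
V=V_\Psi=\{(z,w)\in\bD^2:\det(\Psi(z)-wI)=0\},
\]
where $\Psi$ is a contractive holomorphic matrix function on $\bD$. It is \emph{distinguished} if $\ol V\setminus V\subset\bT^2$. It is an \emph{Agler--McCarthy variety} for $T=(T_1,T_2)$ if $\|p(T)\|\le\|p\|_V$ for all polynomials $p$. Varieties with both properties were constructed in \cite{AM} for commuting contractive matrices without unimodular eigenvalues, and in \cite{DS} for pure contractions with finite defects.

One may ask whether $\ol V$ can be replaced by a smaller spectral set. Williams \cite{Wi} studied the analogous question for a single compact operator; see \cite{BB} for a survey and \cite{PT} for a version concerning classes of operators. For pairs, the main result is the following theorem of Clou\^atre and Kumar \cite[Theorem 2.11]{CK}. Our purpose is to give it a simple proof (Theorem \ref{T:pair}).

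\begin{theoremx}\label{T:A}
Let $V$ be an Agler--McCarthy distinguished variety for a pair $T=(T_1,T_2)$ of commuting contractions. Suppose that
\begin{enumerate}[{\rm (a)}]
\item some $\Gamma\in\O(\ol{\bD^2})$ maps $V$ biholomorphically onto $\bD$,
\item $\sigma(T)\subset V$, and
\item some $\phi\in\O(V)$, non-constant on $V$, satisfies $\|\phi(T)\|=\|\phi\|_V=1$.
\end{enumerate}
Then no proper closed subset of $\ol V$ is a spectral set for $T$.
\end{theoremx}

The proof in \cite{CK} has two stages. The first passes to the single operator $\Gamma(T)$, using Stolzenberg's results on rational convexity and the rational Oka--Weil theorem. The second adapts the method of Williams. It uses a $*$-representation in which the norm is attained, bounded rational approximation and Havinson's duality theorem on a multiply connected domain, and boundary uniqueness in the Hardy space $E^1$.

We replace the second stage by a computation. Suppose that $\sigma(R)\subset\bD$ and that $R$ has a spectral set in $\ol\bD$ omitting the origin. The function
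\[
h(z)=z^{-n}-z^n
\]
is purely imaginary and bounded by $2$ on $\bT$, whereas $h(R)$ is bounded below by $3$ when $n$ is large. We test the spectral set inequality on the two functions $(1\pm th)f$ and add. This gives $\|f(R)\|<1$ for every holomorphic $f:\bD\to\bD$ (Theorem \ref{T:disc}). The shape of $\sigma(R)$ plays no role, unlike in the duality method (Example \ref{E:shift}). We treat only the disc, which is all that Theorem \ref{T:A} needs, and not the other domains in \cite[Theorem 2.5]{CK}.

In the first stage we keep the plan of \cite{CK}: the operator $\Gamma(T)$, and the recovery of $T$ from it through Fatou's theorem, are theirs. However, the Taylor series of $\Gamma$ supplies all the approximation required, as in von Neumann's classical result on images of spectral sets (see \cite{BB}). Two ingredients of the computation also have precedents. The estimate $|1+th|=1+O(t^2)$ for imaginary $h$ underlies the usual proof that unital contractive maps are positive \cite[Chapter 2]{Pa}. Tsikalas \cite{Ts} used the test functions $z^n+z^{-n}$ to bound the spectral constant of an annulus from below.

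Section \ref{S:min} contains the whole proof of Theorem \ref{T:A}. Section \ref{S:ann} is independent of it and proves the two other results highlighted in \cite{CK}, which concern the annihilator of $T$. There, our argument for (i)$\Rightarrow$(ii) in Theorem \ref{T:synth} is different from theirs, and the rest condenses their reasoning. No result of \cite{CK} is assumed in either section.

\subsection*{AI declaration} This note was produced by an AI system.

\section{Ruling out smaller spectral sets}\label{S:min}

\subsection{Background on the functional calculus}
We use the basic rules of the holomorphic functional calculus, through which $\phi(T)$ is defined; see \cite{Ta}, \cite{Pu} or \cite[Section 30]{Mu}. For an open set $U\supset\sigma(T)$, the map $f\mapsto f(T)$ is a homomorphism on $\O(U)$ that extends the polynomial calculus and turns locally uniform convergence into norm convergence. If $F:U\to\bC^m$ is holomorphic, then
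\[
\sigma(F(T))=F(\sigma(T))\quad\text{and}\quad g(F(T))=(g\circ F)(T),\qquad g\in\O(\sigma(F(T))).
\]

We also use Fatou's theorem: if $u$ is holomorphic on $\bD$ and $|u(z)|\to1$ as $|z|\to1$, then $u$ is a finite Blaschke product. (Divide $u$ by the Blaschke product of its finitely many zeros, and apply the maximum principle to the quotient and its reciprocal.)

\subsection{Spectral subsets of the disc}

\begin{theorem}\label{T:disc}
Let $R$ be a Hilbert space operator with $\sigma(R)\subset\bD$. Suppose that a proper closed subset $X$ of $\ol\bD$ is a spectral set for $R$. Then $\|f(R)\|<1$ for every holomorphic function $f:\bD\to\bD$.
\end{theorem}

\begin{proof}
The set $X$ omits a point of $\bD$. Let $b$ be an automorphism of $\bD$ sending that point to $0$. After replacing $R,X,f$ by $b(R),b(X),f\circ b^{-1}$, we may assume that
\[
X\subset A=\{z:\eps\le|z|\le1\}
\]
for some $0<\eps<1$. In particular, $R$ is invertible. The Laurent series of any $g\in\O(A)$ converges uniformly near $A$, and its partial sums lie in $\R(X)$. Hence
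\begin{equation}\label{Eq:annulus}
\|g(R)\|\le\|g\|_A=\|g\|_{\partial A},\qquad g\in\O(A).
\end{equation}

Since $\sigma(R)\subset\bD$, there is $n\ge1$ with $\|R^n\|\le1/4$. Put $h(z)=z^{-n}-z^n$. Then
\begin{equation}\label{Eq:below}
\|h(R)y\|\ge\|R^{-n}y\|-\|R^ny\|\ge4\|y\|-\tfrac14\|y\|\ge3\|y\|,\qquad y\in H.
\end{equation}
Let $m=\max_{|z|\le\eps}|f(z)|$. As $m<1$, we can fix $t>0$ with $(1+2t\eps^{-n})m\le1$. For $0<s<1$, define $g_\pm\in\O(A)$ by
\[
g_\pm(z)=(1\pm th(z))f(sz).
\]
On the circle $|z|=\eps$ we have $|g_\pm|\le1$, by the choice of $t$. On $\bT$ we have $h(z)=-2i\operatorname{Im}z^n$, so $|g_\pm|^2\le1+4t^2$. Apply \eqref{Eq:annulus} and let $s\to1$ to obtain
\[
\|(I\pm th(R))f(R)\|^2\le1+4t^2.
\]
Now let $x$ be a unit vector and put $y=f(R)x$. By \eqref{Eq:below} and the parallelogram law,
\begin{align*}
(1+9t^2)\|y\|^2&\le\|y\|^2+t^2\|h(R)y\|^2\\
&=\tfrac12\|y+th(R)y\|^2+\tfrac12\|y-th(R)y\|^2\le1+4t^2.
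\end{align*}
Therefore $\|f(R)\|^2\le(1+4t^2)/(1+9t^2)<1$.
\end{proof}

\subsection{Spectral subsets of the variety}
The next statement contains Theorem \ref{T:A}.

\begin{theorem}\label{T:pair}
Let $T=(T_1,T_2)$ be a commuting pair of Hilbert space operators, and let $V\subset\bD^2$ satisfy $\ol V\setminus V\subset\bT^2$. Assume conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{T:A}. If $K\subset\ol V$ is a spectral set for $T$, then $K=\ol V$.
\end{theorem}

\begin{proof}
Put $R=\Gamma(T)$ and $X=\Gamma(K)\subset\ol\bD$. Since $\sigma(T)\subset K\cap V$, we have $\sigma(R)\subset X\cap\bD$.

The Taylor polynomials $\Gamma_k$ of $\Gamma$ converge to $\Gamma$ uniformly on a bidisc of radius greater than $1$. Let $r\in\R(X)$. On a small neighbourhood of $K$, the values of $\Gamma$ stay a positive distance from the poles of $r$. So $r\circ\Gamma_k\in\R(K)$ for large $k$, and $r\circ\Gamma_k\to r\circ\Gamma$ uniformly near $K$. Given a polynomial $p$, apply the spectral set inequality to $r\circ\Gamma_k-p$ and let $k\to\infty$. This yields
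\begin{equation}\label{Eq:transfer}
\|r(R)-p(T)\|\le\|r\circ\Gamma-p\|_K.
\end{equation}
The case $p=0$ says that $X$ is a spectral set for $R$.

Let $\Phi=(\Phi_1,\Phi_2):\bD\to V$ be the inverse of $\Gamma|_V$. Any cluster point $v$ of $\Phi(\lambda)$ as $|\lambda|\to1$ satisfies $|\Gamma(v)|=1$, so $v\in\ol V\setminus V\subset\bT^2$. By Fatou's theorem, $\Phi_1$ and $\Phi_2$ are finite Blaschke products. In particular they lie in $\R(\ol\bD)$, and by continuity $\Phi\circ\Gamma$ is the identity on $\ol V$. Taking $r=\Phi_j$ and $p$ the $j$th coordinate function in \eqref{Eq:transfer}, we find that $T=\Phi(R)$.

By (c) and the maximum principle, $f=\phi\circ\Phi$ maps $\bD$ into $\bD$. Moreover $f(R)=\phi(\Phi(R))=\phi(T)$ has norm $1$. Theorem \ref{T:disc} forces $X=\ol\bD$, and so $K=\Phi(\Gamma(K))=\Phi(\ol\bD)=\ol V$.
\end{proof}

This completes the proof of Theorem \ref{T:A}. The following example shows why we estimated the norms of vectors instead of a single matrix coefficient.

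\begin{example}\label{E:shift}
Define $R$ on $\ell^2(\mathbb Z)$ by $Re_0=e_1$ and $Re_k=\frac12e_{k+1}$ for $k\ne0$. Then $\|R\|=1$. Also $\sigma(R)=\frac12\bT$, because $2R$ is similar to the bilateral shift. Thus Theorem \ref{T:A} applies to the pair $(R,R)$ and the variety $z=w$, with $\Gamma=\phi=z$.

Let $A=\{z:\eps\le|z|\le1\}$ with $0<\eps<1/2$. By Theorem \ref{T:disc}, $A$ is not a spectral set for $R$. The duality method would try to detect this with the functional $g\mapsto\langle g(R)e_0,e_1\rangle$. But this functional returns the coefficient of $z$ in the Laurent series of $g$, so it is contractive on $\R(A)$. The uniqueness step in the proof of \cite[Theorem 2.5]{CK} does not apply here, since the spectrum separates the two boundary circles of $A$.
\end{example}

\section{The annihilator and the constrained co-extension}\label{S:ann}

\subsection{The co-extension and its eigenvectors}
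From now on, $T_1$ and $T_2$ are commuting contractions such that $T_j^{*n}\to0$ strongly and $I-T_jT_j^*$ has finite rank for $j=1,2$. Let $d$ be the rank of $I-T_1T_1^*$. By \cite[Theorems 3.1 and 4.3]{DS}, there are an isometry $J:H\to H^2\otimes\bC^d$ and a rational inner $d\times d$ matrix function $\Psi$, with $\sigma(\Psi(z))\subset\bD$ for $z\in\bD$, such that
\[
JT_1^*=M_z^*J\quad\text{and}\quad JT_2^*=M_\Psi^*J.
\]
Fix any such $J$ and $\Psi$. We recall the objects studied in \cite{CK}.

For $f\in H^\infty(\bD^2)$, let $f(M)$ be multiplication by $f(z,\Psi(z))$ on $H^2\otimes\bC^d$. By von Neumann's inequality, $\|f(M)\|\le\|f\|_{\bD^2}$. If $k_\lambda$ is the Szeg\H{o} kernel at $\lambda\in\bD$, then
\begin{equation}\label{Eq:kernel}
f(M)^*(k_\lambda\otimes\xi)=k_\lambda\otimes f(\lambda,\Psi(\lambda))^*\xi,\qquad\xi\in\bC^d.
\end{equation}
Hence $p_n(M)^*\to f(M)^*$ strongly, where the $p_n$ are the Fej\'er means of $f$. So $JH$ is invariant under $f(M)^*$, and $f(T)=J^*f(M)J$ defines a unital homomorphism. Its kernel is $\Ann(T)$. The members of $\Ann(T)$ that depend only on $z$ form the weak-$*$ closed ideal $\Ann(T_1)$ of $H^\infty(\bD)$. By the Cayley--Hamilton theorem, $\Ann(T)$ contains
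\[
\delta(z,w)=\det(\Psi(z)-wI).
\]

The space $K_\Psi=\bigcap_{f\in\Ann(T)}\ker f(M)^*$ contains $JH$ and is invariant under every $g(M)^*$. Therefore $g(S)=P_{K_\Psi}g(M)|_{K_\Psi}$ defines a unital homomorphism whose kernel is again $\Ann(T)$. The images $S_1,S_2$ of the coordinate functions form the \emph{constrained co-extension} $S$.

Let $Z$ be the set of common zeros of $\Ann(T)$ in $\bD^2$. Let $\Omega_\Psi$ be the set of $(\lambda,\mu)$ such that $(\ol\lambda,\ol\mu)$ is a joint eigenvalue of $S^*=(S_1^*,S_2^*)$.

\begin{lemma}\label{L:eig}
We have $\Omega_\Psi=Z$. If $v$ is a joint eigenvector of $S^*$ for $(\ol\lambda,\ol\mu)$, then $f(S)^*v=\ol{f(\lambda,\mu)}v$ for all $f\in H^\infty(\bD^2)$.
\end{lemma}

\begin{proof}
The joint eigenvectors of $(M_z^*,M_\Psi^*)$ for $(\ol\lambda,\ol\mu)$ are the non-zero vectors $v=k_\lambda\otimes\xi$ with $\lambda\in\bD$ and $\Psi(\lambda)^*\xi=\ol\mu\xi$. They exist exactly when $(\lambda,\mu)\in V_\Psi$. By \eqref{Eq:kernel} they satisfy $f(M)^*v=\ol{f(\lambda,\mu)}v$, so they lie in $K_\Psi$ exactly when $(\lambda,\mu)\in Z$. Finally, $Z\subset V_\Psi$ because $\delta\in\Ann(T)$.
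\end{proof}

\subsection{The support}
The set $\supp\Ann(T)$ consists of the points $(\lambda,\mu)\in\bC^2$ for which $\Ann(T)$, $z-\lambda$ and $w-\mu$ generate a proper ideal of $H^\infty(\bD^2)$.

\begin{theorem}[{see \cite[Theorem 3.11]{CK}}]\label{T:supp}
The inclusions $\sigma(S)\subset\supp\Ann(T)\subset\ol{V_\Psi}$ hold, and $\sigma(S)\cap\bD^2=\supp\Ann(T)\cap\bD^2=Z$.
\end{theorem}

\begin{proof}
If $(\lambda,\mu)\in\Omega_\Psi$, then $\ran(S_1-\lambda)+\ran(S_2-\mu)\ne K_\Psi$, so the Koszul complex at $(\lambda,\mu)$ is not exact. If $(\lambda,\mu)\notin\supp\Ann(T)$, then $(S_1-\lambda)g_1(S)+(S_2-\mu)g_2(S)=I$ for some $g_1,g_2\in H^\infty(\bD^2)$, so that complex is exact \cite[Proposition 25.3]{Mu}. Thus $Z=\Omega_\Psi\subset\sigma(S)\subset\supp\Ann(T)$.

Now let $(\lambda,\mu)\in\supp\Ann(T)$. Neither $z-\lambda$ nor $w-\mu$ is invertible in $H^\infty(\bD^2)$, so $(\lambda,\mu)\in\ol{\bD^2}$. For $f\in\Ann(T)$, the identity
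\[
f(\lambda,\mu)=f(z,w)-(z-\lambda)\frac{f(z,\mu)-f(\lambda,\mu)}{z-\lambda}-(w-\mu)\frac{f(z,w)-f(z,\mu)}{w-\mu}
\]
forces $f(\lambda,\mu)=0$ whenever both quotients define elements of $H^\infty(\bD^2)$. They do if $(\lambda,\mu)\in\bD^2$, which gives $\supp\Ann(T)\cap\bD^2\subset Z$. They also do if $f=\delta$, because $\delta\in\O(\ol{\bD^2})$. So $\mu$ is an eigenvalue of $\Psi(\lambda)$, and hence a limit of eigenvalues of $\Psi(s\lambda)$ as $s\uparrow1$. This gives $(\lambda,\mu)\in\ol{V_\Psi}$.
\end{proof}

\subsection{Vanishing ideals}

\begin{theorem}[{see \cite[Theorem 3.12]{CK}}]\label{T:synth}
Suppose that $\Ann(T_1)\ne\{0\}$. Then ${\rm(i)}\Rightarrow{\rm(ii)}\Rightarrow{\rm(iii)}\Rightarrow{\rm(iv)}\Leftrightarrow{\rm(v)}$, where the conditions are as follows.
\begin{enumerate}[{\rm (i)}]
\item For each $d\times d$ inner function $\Theta$ with $\ran M_\Theta=K_\Psi^\perp$, the determinant of $\Theta$ is a Blaschke product with simple zeros.
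\item $K_\Psi$ is the closed span of the joint eigenvectors of $S^*$.
\item $\Ann(T)$ is the ideal of all functions in $H^\infty(\bD^2)$ that vanish on $Z=\Omega_\Psi$.
\item The ideal $\Ann(T_1)$ is radical.
\item $\Ann(T_1)=\omega H^\infty(\bD)$ for a Blaschke product $\omega$ with simple zeros.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): The space $K_\Psi^\perp$ is shift invariant. By the Beurling--Lax--Halmos theorem, it equals $\ran M_\Theta$ for a $d\times e$ inner function $\Theta$ with $e\le d$. Choose a non-zero $g\in\Ann(T_1)$. Then $gH^2\otimes\bC^d\subset\ran M_\Theta$, so $\Theta(\lambda)$ is surjective whenever $g(\lambda)\ne0$. Thus $e=d$, and $\alpha=\det\Theta$ is a Blaschke product with simple zeros.

Let $\lambda$ be a zero of $\alpha$. Since it is simple, the space
\[
\ker(S_1^*-\ol\lambda)=k_\lambda\otimes\ker\Theta(\lambda)^*
\]
is one-dimensional. It is invariant under $S_2^*$, so it is spanned by a joint eigenvector. Suppose that $u\in K_\Psi$ is orthogonal to all these vectors. Then $u(\lambda)\in\ran\Theta(\lambda)$ at each zero $\lambda$ of $\alpha$. The adjugate matrix satisfies $(\adj\Theta)\Theta=\Theta\adj\Theta=\alpha I$, so $(\adj\Theta)u$ vanishes at these zeros. Hence $(\adj\Theta)u=\alpha v$ for some $v\in H^2\otimes\bC^d$. Multiplying by $\Theta$ gives $u=\Theta v\in K_\Psi^\perp$, so $u=0$.

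(ii)$\Rightarrow$(iii): If $f$ vanishes on $Z$, then $f(S)^*$ kills every joint eigenvector by Lemma \ref{L:eig}. So $f(S)=0$, that is, $f\in\Ann(T)$. The reverse inclusion holds by the definition of $Z$.

(iii)$\Rightarrow$(iv): A vanishing ideal is radical, and so is its intersection with the subalgebra $H^\infty(\bD)$.

(iv)$\Leftrightarrow$(v): Being a non-zero weak-$*$ closed ideal, $\Ann(T_1)$ equals $\omega H^\infty(\bD)$ for an inner function $\omega$ \cite[Section II.7]{Ga}. If $\omega$ is a Blaschke product with simple zeros, this is a vanishing ideal and hence radical. Otherwise $\theta^2$ divides $\omega$ for a non-constant inner function $\theta$: take a repeated Blaschke factor or a square root of the singular factor. Then $\Ann(T_1)$ contains $(\omega/\theta)^2$ but not $\omega/\theta$.
\end{proof}

\end{document}
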